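\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Calg}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\Salg}{\mathbf S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\HSP}{\mathbb{HSP}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1:}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
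\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Isomorphism testing in finitely generated quasivarieties:\\
a dichotomy via multisorted dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In some varieties, such as that of Boolean algebras, isomorphism of finite
algebras is easily decided from their operation tables. In others, such as
that of semilattices, it is as hard as graph isomorphism. We locate the
boundary for all finitely generated quasivarieties which lie in a congruence
meet-semidistributive variety, and so for all finitely generated congruence
distributive varieties. The isomorphism problem for such a class is either
solvable in polynomial time or graph isomorphism complete. The criterion
separating the two cases can be checked in polynomial time from the generating
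algebras. In particular, every finitely generated variety of lattices and every
finitely generated arithmetical variety has a polynomial-time isomorphism test,
and the test allows the algebras to carry arbitrary further operations and
relations of bounded arity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The aim of this paper is to determine, for a wide range of finitely generated
classes of algebras, how hard it is to tell whether two finite members are
isomorphic. Fix a finite set $\CM$ of finite algebras of a common finite type,
and let $\CQ=\ISP(\CM)$ be the quasivariety it generates. The problem
$\Iso(\CQ)$ asks whether two finite algebras in $\CQ$, given by their operation
tables, are isomorphic. We assume that $\CM$ generates a congruence
meet-semidistributive variety. This is so whenever there is a semilattice term,
and the classes $\CQ$ which arise include all finitely generated congruence
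distributive varieties.

We prove that $\Iso(\CQ)$ is either solvable in polynomial time or
\emph{GI-complete}, that is, polynomial-time many-one equivalent to graph
isomorphism (Theorem~\ref{thm:main}). The first alternative holds if, for all
$a\ne b$ in a member of $\CM$, there are terms $s$ and $q$ such that $c=s(a,a)$
and $d=s(a,b)$ are distinct and
\begin{equation}\label{eq:add}
q(c,c,c)=c,\qquad q(c,d,c)=q(c,c,d)=d.
\end{equation}
The second holds if this condition fails.

We begin with some history. Isomorphism of finite algebras always reduces to
graph isomorphism \cite{Mil}, and so is decidable in quasipolynomial time by
Babai's theorem \cite{Bab,Hel}. The question of which varieties admit a
polynomial-time test, and which are GI-complete, was studied in the 1980s for
semigroups \cite{GGK} and for unary algebras \cite{KT}. Gorazd and Idziak
\cite{GI95} took it up for finitely generated varieties and treated those
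generated by a two-element algebra. Gorazd then found polynomial-time tests for
directly representable varieties \cite{Go97}, and for finitely generated
arithmetical varieties in which each subdirectly irreducible algebra has a
chain of congruences \cite{Go03}. On the other hand, the variety of all
orthomodular lattices is GI-complete \cite{GI05}. Very recently Qiao and Zhang
\cite{QZ} have presented a polynomial-time test for groups; we make no use of
it. To our knowledge, no polynomial-time test was available for an arbitrary
finitely generated variety of lattices, or for an arbitrary finitely generated
arithmetical variety, and no dichotomy was known for congruence distributive
varieties.

Distributive lattices indicate both a method and its limits. An $n$-element
distributive lattice is determined by its dual poset, and each level of this
poset, being an antichain, has at most $\log n$ points. Arvind, Das, K\"obler
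and Toda \cite{ADKT}, extending work of Luks \cite{Lu99}, test isomorphism of
hypergraphs of size $N$ with colour classes of size at most $b$ in time
$2^{O(b)}N^{O(1)}$. A polynomial-time test for distributive lattices follows
at once. In general we have no order on the dual space to work with. Moreover,
already in the variety generated by the pentagon, the automorphism group can
have orbits of size about $(\log n)^2$ on the dual space
(Example~\ref{ex:pentagon}). No invariant colouring then brings the bound of
\cite{ADKT} down to a polynomial.

The paper is arranged as follows. Section~\ref{sec:pairs} analyses the
condition displayed above, and shows that it fails exactly when some pair of
elements is \emph{thin}. Section~\ref{sec:frame} sets up the multisorted dual
spaces with which we work and states the results we take from the literature.
Section~\ref{sec:dual} contains the structure theory. We colour each
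homomorphism into a member of $\CM$ by the sizes of its fibres. If there is no
thin pair, the colour classes have polylogarithmic size
(Proposition~\ref{prop:classes}), and the algebra can be cut down to its
elements through an invariant family of polynomially many subsets
(Proposition~\ref{prop:cells}). The arguments draw on the absorption techniques
which Barto and Kozik developed for constraint satisfaction
\cite{BK12,BK14,Koz}. In Section~\ref{sec:alg} we obtain our algorithm by
combining these two propositions with Babai's theorem and with dynamic
programming on cosets in the manner of \cite{Lu99,ADKT}. In
Section~\ref{sec:hard}, which is independent of the two preceding sections, we
show that a single thin pair suffices to encode graphs. For this we need only
a weak near-unanimity term. The Dichotomy Theorem and its consequences occupy
the final section.

\section{Thin pairs and additive pairs}\label{sec:pairs}

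We refer to \cite{BS} for basic universal algebra. Logarithms are to base~$2$.
Let $a$ and $b$ be distinct elements of an algebra $\A$. An argument place of a
term $t$ is \emph{sensitive} at $(a,b)$ if
\[
t(a,\dots,a,b,a,\dots,a)\ne t(a,\dots,a),
\]
where $b$ occupies the place in question. The ordered pair $(a,b)$ is
\emph{$k$-thin} if no term has more than $k$ sensitive places at $(a,b)$, and
\emph{thin} if it is $k$-thin for some $k$. A pair $(c,d)$ of distinct elements
is \emph{additive} if some ternary term $q$ satisfies \eqref{eq:add}. For
example, in the two-element meet semilattice $(0,1)$ is thin and $(1,0)$ is
additive. We write
\[
P(a,b)=\Sg^{\A^2}\{(a,a),(a,b)\}
      =\{\,(s(a,a),s(a,b))\mid s\text{ a binary term}\,\}.
\]
For a finite set $Y$ and $I\subseteq Y$, let $\chi_I^{a,b}\in A^Y$ take the
value $b$ on $I$ and $a$ elsewhere. The \emph{$(a,b)$-star on $Y$} consists of
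the tuples $\chi_I^{a,b}$ with $|I|\le1$. A constant tuple with value $a$ is
denoted by $\bar a$.

\begin{lem}\label{lem:thin}
Let $(a,b)$ be $k$-thin in $\A$. Then the following pairs are $k$-thin:
\begin{enumerate}[\upshape(i)]
\item $(h(a),h(b))$, for any homomorphism $h$ on $\A$ with $h(a)\ne h(b)$;
\item any $(c,d)\in P(a,b)$ with $c\ne d$;
\item the pair $((a,a),(a,b))$ in $\A^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (iii) are immediate. For (ii), let $(c,d)=(s(a,a),s(a,b))$. Each
place of $t(x_1,\dots,x_l)$ which is sensitive at $(c,d)$ gives a place of
$t(s(x_0,x_1),\dots,s(x_0,x_l))$ which is sensitive at $(a,b)$.
\end{proof}

\begin{lem}\label{lem:cube}
Assume that $P(a,b)$ contains an additive pair. Then $(a,b)$ is not thin, and
the $(a,b)$-star on $Y$ generates a subalgebra of $\A^Y$ with at least
$2^{|Y|}$ elements.
\end{lem}
\begin{proof}
Let $(c,d)=(s(a,a),s(a,b))$ be additive, with term $q$. Define
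\[
t_0=s(x_0,x_0),\qquad t_{l+1}=q\bigl(t_0,\,t_l,\,s(x_0,x_{l+1})\bigr).
\]
By induction $t_l(a,\dots,a)=c$, and the value becomes $d$ when exactly one of
$x_1,\dots,x_l$ is changed to $b$. So $(a,b)$ is not thin. If
$I=\{y_1,\dots,y_l\}$ has $l$ elements, then $t_l$ applied to
$\chi^{a,b}_\emptyset,\chi^{a,b}_{\{y_1\}},\dots,\chi^{a,b}_{\{y_l\}}$ gives
$\chi^{c,d}_I$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\CM$ be a finite set of finite algebras and let $\CQ=\ISP(\CM)$. The
following are equivalent:
\begin{enumerate}[\upshape(1)]
\item no member of $\CQ$ has a thin pair;
\item no member of $\CM$ has a thin pair;
\item $P(a,b)$ contains an additive pair whenever $a\ne b$ in a member of $\CM$.
\end{enumerate}
\end{prop}
\begin{proof}
Homomorphisms into members of $\CM$ separate the points of each algebra in
$\CQ$, so (1) and (2) are equivalent by Lemma~\ref{lem:thin}(i).
Lemma~\ref{lem:cube} shows that (3) implies (2).

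Assume (2) and fix $\M\in\CM$. For pairs of distinct elements of $M$, write
$(a,b)\to(c,d)$ if for each $l\ge1$ there is a term $t(x_0,\dots,x_l)$ such
that $t(a,\dots,a)=c$, and such that the value becomes $d$ whenever exactly one
of $x_1,\dots,x_l$ is changed to $b$.

Each pair $(a,b)$ has a successor. Indeed, for each $l$ some term has at least
$l|M|$ sensitive places, and $l$ of these give the same value. Identifying the
other variables with $x_0$, we get a witness for $l$ and some pair $(c,d)$. A
witness for $l$ yields one for each smaller number, and $M$ is finite, so one
pair $(c,d)$ serves for all $l$.

If $(a,b)\to(c,d)$, then the case $l=1$ gives $s$ with
$(c,d)=(s(a,a),s(a,b))$. Substituting $s(x_0,x_i)$ for each $x_i$ in the
witnesses for $(c,d)\to(e,f)$, we see that $\to$ is transitive. By finiteness,
for each $(a,b)$ there is $(c,d)$ with $(a,b)\to(c,d)\to(c,d)$. This pair
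belongs to $P(a,b)$, and the case $l=2$ shows that it is additive.
\end{proof}

We call $\CQ$ \emph{additive} if it satisfies these conditions. Note that
\eqref{eq:add} has a solution $q$ if and only if
$(c,d,d)\in\Sg\{(c,c,c),(c,d,c),(c,c,d)\}$. So (3) can be checked in time
polynomial in the size of the tables of $\CM$.

\section{The framework: dual spaces, absorption and cosets}\label{sec:frame}

Let $\B$ be a finite member of $\CQ=\ISP(\CM)$. Its \emph{dual space} $X(\B)$
is the disjoint union, over $\M\in\CM$, of the sets of homomorphisms
$\B\to\M$. This is the underlying set of a multisorted natural dual
\cite[Chapter~7]{CD}, but we do not assume that $\CQ$ is dualisable. We use
only the fact that $X(\B)$ separates the points of $B$.

For $F\subseteq B$, the \emph{$F$-profile} of $x\colon\B\to\M$ consists of the
sort $\M$ and the function $a\mapsto|F\cap x^{-1}(a)|$ on $M$. The
\emph{colour} of $x$ is its $B$-profile. A colour-preserving bijection
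$\pi\colon X(\B)\to X(\B')$ \emph{takes} $u\in B$ to $u'\in B'$ if
$(\pi x)(u')=x(u)$ for all $x\in X(\B)$. By separation, this defines a partial
bijection from $B$ to $B'$. An isomorphism $f\colon\B\to\B'$ gives the
colour-preserving bijection $\pi_f\colon x\mapsto x\circ f^{-1}$, which takes
each $u$ to $f(u)$.

\begin{lem}\label{lem:dual}
If $\pi$ takes $B$ onto $B'$, then $\pi=\pi_f$ for a unique isomorphism $f$.
\end{lem}
\begin{proof}
The induced bijection $f$ satisfies $(\pi x)\circ f=x$ for all $x$. The
homomorphisms $\pi x$ separate the points of $B'$, so $f$ is a homomorphism.
\end{proof}

We next list the algebraic results we need. A variety is \emph{congruence
meet-semidistributive} if, in the congruence lattices of its members,
$\alpha\wedge\beta=\alpha\wedge\gamma$ implies
$\alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)$. A \emph{weak near-unanimity
term} is an idempotent term $w$, of arity $p\ge2$, satisfying
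\[
w(y,x,\dots,x)\approx w(x,y,x,\dots,x)\approx\dots\approx w(x,\dots,x,y).
\]
Substituting $w$ into itself, on disjoint sets of variables, gives such a term
of arity $p^2$. So the arity may be taken arbitrarily large. For $\A$ in a
variety $\CV$, let $\A^{\id}$ be the reduct of $\A$ to the terms which are
idempotent in $\CV$.

\begin{thm}\label{thm:known}
Let $\CV$ be a locally finite variety.
\begin{enumerate}[\upshape(i)]
\item {\upshape\cite[Theorem~9.10]{HM}} $\CV$ is congruence
meet-semidistributive if and only if it omits types $\mathbf 1$ and
$\mathbf 2$, and this is expressed by an idempotent Mal'cev condition. In
particular, the property passes to the variety generated by $\A^{\id}$, for
each finite $\A\in\CV$.
\item {\upshape\cite{MM}} $\CV$ has a weak near-unanimity term if and only if
it omits type $\mathbf 1$, equivalently, if and only if it has a Taylor term.
\end{enumerate}
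\end{thm}

Let $t$ be a ternary term of an idempotent algebra $\D$. A non-empty
subuniverse $A$ is \emph{$t$-absorbing} if $t(x,y,z)\in A$ whenever at least
two of the arguments $x,y,z\in D$ lie in $A$. It is \emph{$3$-absorbing} if it
is $t$-absorbing for some $t$. Images and preimages of $t$-absorbing
subuniverses under surjective homomorphisms are $t$-absorbing, and so are
non-empty intersections. We also have the \emph{Helly property}: finitely many
$t$-absorbing subuniverses which meet pairwise have a common element. For three
or more sets, choose inductively $u_i$ in all but possibly the $i$th, for
$i=1,2,3$, and take $t(u_1,u_2,u_3)$.

A subdirect binary relation is \emph{linked} if it is connected as a bipartite
graph. We use Zhuk's refinement of the Absorption Theorem of \cite{BK12}, in
the following form.

\begin{thm}[{\cite[Corollary~4.5]{BBBKZ}}]\label{thm:abs}
Let $\D$ be a finite idempotent algebra with a Taylor term. If $\D^2$ has a
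proper, linked, subdirect subalgebra, then $\D$ has a proper $3$-absorbing
subuniverse.
\end{thm}

A \emph{sunflower} is a family of sets any two of which have the same
intersection. The Erd\H os--Rado lemma \cite{ER} states that a family of
$j$-element sets in which each sunflower has at most $s$ members has at most
$j!\,s^j$ members.

Finally we turn to permutation groups. A coset is specified by one of its
elements and generators for the group. Kernels of actions, preimages, and
generating sets of polynomial size can be found in polynomial time \cite{Ser}.
Hence so can the least coset containing given cosets $\pi_iH_i$, which is
$\pi_1\langle H_i,\pi_1^{-1}\pi_i\mid i\ge1\rangle$. Babai's theorem
\cite{Bab,Hel} states that, given $H\le\Sym(\Omega)$ and two colourings of
$\Omega$, the set of elements of $H$ carrying one to the other (which is empty
or a coset) can be computed in time $\exp((\log|\Omega|)^{O(1)})$. We apply it
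to one invariant set at a time, as in \cite{Lu82}.

\begin{lem}\label{lem:coset}
Let $X$ be partitioned into sets $X_i$ of size at most $b$. The intersection of
two cosets of subgroups of $\prod_i\Sym(X_i)$ can be computed in time
$\exp((\log b)^{O(1)})\,|X|^{O(1)}$.
\end{lem}
\begin{proof}
Start with the direct product of the two cosets. A pair $(g,h)$ satisfies $g=h$
on $X_i$ exactly when it maps the diagonal $\Delta_i$ of $X_i\times X_i$ onto
itself. We impose these conditions in turn. If the current coset is $\pi H$,
apply Babai's theorem to the group induced by $H$ on the at most $b^2$ points
of $X_i\times X_i$, to find the elements carrying $\Delta_i$ to
$\pi^{-1}\Delta_i$. Pull the result back to $H$ and multiply by $\pi$. At the
end, project onto the first factor.
\end{proof}

\section{Dual spaces in additive quasivarieties}\label{sec:dual}

We shall show that many independent homomorphisms with the same profile force
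an algebra to be large. The first step concerns idempotent algebras. Until the
end of Theorem~\ref{thm:star}, $\D$ is a finite idempotent algebra with
$|D|\ge2$ which generates a congruence meet-semidistributive variety, $Y$ is a
finite set with $|Y|\ge2$, and $R$ is a subdirect subalgebra of $\D^Y$. For
distinct $y,z\in Y$ and $A\subseteq D$ we put
\[
R_{yz}=\{\,(u(y),u(z))\mid u\in R\,\},\qquad
A+R_{yz}=\{\,u(z)\mid u\in R,\ u(y)\in A\,\}.
\]
We call $R$ \emph{mixing} if there is $L\ge1$ such that every relational
product of $L$ relations of the form $R_{yz}$ equals $D^2$. Here the $L$ pairs
$y\ne z$ are chosen arbitrarily.

\begin{lem}\label{lem:free}
If $R$ is mixing and $\D$ has no proper $3$-absorbing subuniverse, then
$|R|\ge2^{|Y|}$.
\end{lem}
\begin{proof}
This is a standard rectangularity argument. Let $\E$ be a non-trivial simple
quotient of $\D$. Then $\E$ has no proper $3$-absorbing subuniverse, and nor
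has any finite power of $\E$. Indeed, given one, choose two tuples which differ
in one place and of which just one belongs to it; fixing the other places gives
a proper $3$-absorbing subuniverse of $\E$. It follows that a linked subdirect
subalgebra $P$ of $\E\times\E^j$ is the full product. Otherwise
\[
\{\,((e,f),(e',f'))\mid (e,f'),(e',f)\in P\,\}
\]
would be a proper, linked, subdirect subalgebra of $(\E^{j+1})^2$, contrary to
Theorem~\ref{thm:abs}.

We show that the image of $R$ in $E^Y$ is all of $E^Y$. If not, choose a
minimal $Z\subseteq Y$ for which its projection $P$ to $Z$ is not $E^Z$. Then
$|Z|\ge2$. For each $z\in Z$, the relation $P$ is a proper subdirect subalgebra
of $\E\times\E^{Z\setminus\{z\}}$, so is not linked. Its connected components
induce a proper congruence on $\E$, which must be equality. Thus each
coordinate of $P$ is determined by the others. If $|Z|=2$, then $P$ is the
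graph of a bijection, and $R$ is not mixing. If $|Z|\ge3$, fix the values of
all but three coordinates. We obtain a subalgebra of $\E^3$ in which any two
coordinates can be chosen freely and determine the third. Its projection
kernels satisfy $\eta_1\wedge\eta_2=\eta_1\wedge\eta_3=0$ and
$\eta_1\wedge(\eta_2\vee\eta_3)=\eta_1\ne0$, a contradiction.
\end{proof}

When absorption is present we use trees of copies of $R$, as in \cite{Koz}.
For $\emptyset\ne J\subseteq Y$ and $h\ge0$, the rooted tree $T_h^J$ of depth
$h$ is built as follows. Each node $\nu$ of depth less than $h$ has, for each
$y\in J$, a \emph{block} consisting of $\nu$ and $|Y|-1$ new children. The
block is indexed by $Y$, with $\nu$ in position $y$. A \emph{labelling} is a
map from the nodes to $D$ whose restriction to every block lies in $R$. The
labellings form a subalgebra of a power of $\D$. Since $R$ is subdirect, a
labelling can be built one block at a time, starting from any node. Hence the
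pairs of values which labellings take at two distinct nodes form a relational
product of relations $R_{yz}$, with one factor for each block on the shortest
path between the nodes.

\begin{lem}\label{lem:reduce}
Assume that $R$ is mixing and that $\D$ has a proper $t$-absorbing subuniverse.
Then it has one, $A$ say, for which $R\cap A^Y$ is subdirect and mixing in
$A^Y$.
\end{lem}
\begin{proof}
If $A$ is $t$-absorbing, so is $A+R_{yz}$, and any $L$ such steps lead to $D$.
Hence there is a proper $t$-absorbing $A_0$ such that $A_0+R_{yz}=D$ for all
$y\ne z$. Define a descending sequence by
\[
A_{h+1}=\bigcap_{y\in Y}\pr_y(R\cap A_h^Y).
\]
For each node of $T^Y_h$, the labellings whose value at that node lies in $A_0$
form a $t$-absorbing subuniverse of the algebra of labellings. By the choice of
$A_0$, any two of these subuniverses meet. So some labelling has all its values
in $A_0$. By induction on $h$, the root value of any such labelling lies in
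$A_h$. Thus each $A_h$ is non-empty, and hence $t$-absorbing. The sequence
stabilises at some $A$, and $R'=R\cap A^Y$ is subdirect in $A^Y$.

Each $R'_{yz}$ is subdirect in $A^2$ and is $t$-absorbing in $R_{yz}$. Fix
$a,a'\in A$ and a sequence of $3L$ pairs $y\ne z$. Along the corresponding
relations $R'_{yz}$, choose one walk starting at $a$ and another ending at
$a'$. For $j=1,2,3$, follow the first walk up to step $(j-1)L$ and the second
from step $jL$ on, and join them by $L$ steps along the relations $R_{yz}$.
At each step at least two of these three walks use $R'_{yz}$. Applying $t$
gives a walk from $a$ to $a'$ along the relations $R'_{yz}$. So $R'$ is mixing.
\end{proof}

\begin{lem}\label{lem:last}
Assume that $R$ is mixing, that $\{a\}$ is $t$-absorbing in $\D$ and that
$\bar a\in R$. Then for each $y\in Y$ there is $b\ne a$ with
$\chi^{a,b}_{\{y\}}\in R$.
\end{lem}
\begin{proof}
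Consider $T_L^{\{y\}}$, which has the constant labelling $\bar a$. For a set
$Z$ of leaves, let $\Phi(Z)$ be the set of root values of labellings which take
the value $a$ on $Z$. Since $R$ is mixing, $\Phi(Z)=D$ when $|Z|=1$. Define
binary terms by
\[
s_0(x,x')=x,\qquad s_{j+1}(x,x')=t\bigl(s_j(x,x'),s_j(x,x'),x'\bigr).
\]
Then $s_j(a,d)=a$ for all $d\in D$.

We show by induction that $s_j(d,a)\in\Phi(Z)$ whenever $|Z|=j+1$. Let
$|Z|=j+2$ and take $\nu\ne\nu'$ in $Z$. There are labellings $\lambda$ and
$\lambda'$, both with root value $s_j(d,a)$, which take the value $a$ on
$Z\setminus\{\nu\}$ and on $Z\setminus\{\nu'\}$ respectively. Then
$t(\lambda,\lambda',\bar a)$ takes the value $a$ on $Z$ and has root value
$s_{j+1}(d,a)$, as required.

Now let $Z$ be the set of all leaves and $j=|Z|-1$. Suppose that
$\Phi(Z)=\{a\}$. Then $s_j(d,a)=s_j(a,d)=a$ for all $d$. Fix $d\ne a$ and
choose, for each leaf, a labelling with value $a$ at that leaf and $d$ at the
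root. Combining these labellings by repeated use of the idempotent term $s_j$
shows that $d\in\Phi(Z)$, a contradiction. So some labelling has value $a$ at
every leaf but not at the root. Take a deepest node at which its value is some
$b\ne a$. The block formed by this node and its children carries the tuple
$\chi^{a,b}_{\{y\}}$.
\end{proof}

\begin{thm}\label{thm:star}
Let $R$ be mixing. Then either $|R|\ge2^{|Y|}$, or there exist $a\ne b$ in $D$
and $Z\subseteq Y$ with $|Z|\ge|Y|/|D|$ such that the projection of $R$ to $Z$
contains the $(a,b)$-star.
\end{thm}
\begin{proof}
We use induction on $|D|$. By Lemma~\ref{lem:free} we may assume that
Lemma~\ref{lem:reduce} applies and provides $A$. If $|A|\ge2$, apply the
induction hypothesis to $R\cap A^Y$. If $A=\{a\}$, then Lemma~\ref{lem:last}
gives an element $b$ for each $y\in Y$, and some $b$ occurs at least $|Y|/|D|$
times.
\end{proof}

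For the rest of this section $\CQ=\ISP(\CM)$ is additive and $\HSP(\CM)$ is
congruence meet-semidistributive. Let $m$ be the greatest size of a member of
$\CM$, and let $\beta$ be the number of equivalence relations on an $m$-element
set. We consider $\B\in\CQ$ with $2\le|B|=n<\infty$. We say that $y,z\in X(\B)$
are \emph{independent on} $F\subseteq B$ if
$\ker(y|_F)\vee\ker(z|_F)=F^2$.

\begin{prop}\label{prop:indep}
Let $F$ be a subuniverse of $\B^{\id}$. Let $Y\subseteq X(\B)$ consist of maps
which have the same $F$-profile, are not constant on $F$, and are pairwise
independent on $F$. Then $|Y|\le m\log n$.
\end{prop}
\begin{proof}
We may assume that $|Y|\ge2$. The members of $Y$ have a common sort $\M$ and
map $F$ onto a common subalgebra $\D$ of $\M^{\id}$. By
Theorem~\ref{thm:known}(i), $\D$ satisfies our earlier assumptions. Let $R$ be
the image of $F$ in $D^Y$.

For $A\subseteq D$, the number $\mu(A)=|F\cap y^{-1}(A)|$ does not depend on
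$y\in Y$. Let $\emptyset\ne A\ne D$ and $y\ne z$. Then
\[
F\cap y^{-1}(A)\subseteq F\cap z^{-1}(A+R_{yz}).
\]
If equality held, this proper non-empty subset of $F$ would be a union of
classes of both kernels, contrary to independence. So $\mu(A+R_{yz})>\mu(A)$,
and $R$ is mixing with $L=|F|$.

By Theorem~\ref{thm:star}, either $n\ge2^{|Y|}$ or the image of $\B$ in $\M^Z$
contains a star, for some $Z\subseteq Y$ with $|Z|\ge|Y|/m$. In the second case
$n\ge2^{|Z|}$, by additivity and Lemma~\ref{lem:cube}.
\end{proof}

\begin{prop}\label{prop:classes}
Each colour class of $X(\B)$ has at most
$m!\,\beta!\,(m^{m+1}\log n)^\beta$ elements. Moreover, $X(\B)$ can be computed
in time polynomial in $n$.
\end{prop}
\begin{proof}
Let $Y$ be a colour class and let $D$ be the common image of its members. For
$y\in Y$, let $\Xi(y)$ be the set of equivalence relations on $B$ which contain
$\ker y$. These sets have a common size, at most $\beta$. At most $m!$ members
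of $Y$ give the same set, since $\Xi(y)$ determines $\ker y$. By the
Erd\H os--Rado lemma it suffices to show that $|Z|\le m^{m+1}\log n$ whenever
$Z\subseteq Y$ and the sets $\Xi(y)$, for $y\in Z$, are distinct and form a
sunflower.

Assume that $|Z|\ge2$. The least member of $\Xi(y)\cap\Xi(z)$ is the congruence
$\theta=\ker y\vee\ker z$, which is therefore the same for all $y\ne z$ in $Z$.
It properly contains each $\ker y$, because these kernels are distinct and have
equally many classes. Each $y\in Z$ thus induces a non-injective map
$D\to B/\theta$, and there are at most $m^m$ such maps. Consider those $y$
which induce a given one. There are a $\theta$-class $F$ and $A\subseteq D$,
with $|A|\ge2$, such that $F=y^{-1}(A)$ for all these $y$. The class $F$ is a
subuniverse of $\B^{\id}$. The maps in question have the same $F$-profile and
are not constant on $F$. They are pairwise independent on $F$, since $F$ is a
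class of each $\ker y\vee\ker z$. By Proposition~\ref{prop:indep} there are at
most $m\log n$ of them. This proves the bound.

There are at most $|\CM|(n+1)^m$ colours, so $|X(\B)|$ is polynomially bounded,
and the same applies to subalgebras of $\B$. Build up $\B$ by adjoining one
generator at a time. At each step a homomorphism has at most $m$ candidate
extensions, and each can be tested in polynomial time.
\end{proof}

The second assertion is also a special case of a theorem of Barto and Mottet
\cite{BM}. The next example shows that the bound in the first cannot be
replaced by $O(\log n)$.

\begin{ex}\label{ex:pentagon}
Let $\mathbf N_5$ be the pentagon, with $0<a<a'<1$ and $0<b<1$. Consider the
$j\times j$ matrices over $N_5$ of three kinds: those in which each row is
constantly $0$ or constantly $b$; those in which each row is constantly $b$ or
constantly $1$; and those in which one row has its entries in $\{a,a'\}$ and
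the other rows are constantly $b$. They form a sublattice of
$\mathbf N_5^{\,j\times j}$ with $(j+2)2^j-1$ elements. We may permute the
rows, and the entries within any row. So the $j^2$ projections lie in a single
orbit of the automorphism group.
\end{ex}

Our algorithm cannot afford to run through all subsets of a colour class. The
following proposition supplies a substitute.

\begin{prop}\label{prop:cells}
With each $\B$ one can associate, in polynomial time, a family of non-empty
subsets of $B$, called \emph{cells}, such that:
\begin{enumerate}[\upshape(i)]
\item $B$ is a cell;
\item every isomorphism $\B\to\B'$ maps cells to cells;
\item for each cell $U$ with $|U|\ge2$ there are $y\colon\B\to\M$ in $X(\B)$
and a partition $\psi$ of $M$ such that at least two of the sets
$U\cap y^{-1}(I)$, for $I\in\psi$, are non-empty, and all the non-empty ones
are cells.
\end{enumerate}
\end{prop}
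\begin{proof}
Order the profiles lexicographically, using fixed orderings of $\CM$ and of its
members. Let $F$ be a subuniverse of $\B^{\id}$ with $|F|\ge2$. Among the
members of $X(\B)$ which are not constant on $F$, let $Y$ consist of those with
least $F$-profile. For $y\in Y$ put
\[
\Theta(y)=\{\,\ker(y|_F)\vee\ker(z|_F)\mid z\in Y\,\}\setminus\{F^2\}.
\]
This is a set of at most $\beta$ congruences of the idempotent algebra $F$, and
it contains $\ker(y|_F)$. The \emph{frequency} of a congruence is the number of
$y\in Y$ for which it lies in $\Theta(y)$. Let $\delta$ be the greatest
frequency, and let $\Pi(F)$ be the set of congruences which attain it. Counting
incidences gives $|\Pi(F)|\,\delta\le\beta|Y|$.

For each $y$ there are at most $\beta\delta$ maps $z$, including $y$, for which
$\Theta(z)$ meets $\Theta(y)$. So we can choose greedily at least
$|Y|/(\beta\delta)$ members of $Y$ whose sets $\Theta(y)$ are pairwise
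disjoint. These maps are pairwise independent on $F$. By
Proposition~\ref{prop:indep},
\[
|\Pi(F)|\le\beta|Y|/\delta\le\beta^2m\log n.
\]

Form a tree of subuniverses of $\B^{\id}$ with root $B$, in which the children
of a non-singleton node $F$ are the classes of $\bigcap\Pi(F)$. There are at
least two of these, so the tree has fewer than $2n$ nodes. The cells are the
classes of the congruences $\bigcap\Sigma$, where $F$ is a non-singleton node
and $\Sigma\subseteq\Pi(F)$; here $\bigcap\emptyset=F^2$. There are at most
$2n^{\beta^2m+2}$ cells, they can be listed in polynomial time, and (i) and
(ii) hold by construction.

For (iii), let $U$ be a class of $\bigcap\Sigma$, where
$\Sigma\subseteq\Pi(F)$. If no member of $\Pi(F)$ divides $U$, then $U$ is a
child of $F$, and we replace $F$ by $U$ and $\Sigma$ by $\emptyset$. So we may
assume that some $\theta\in\Pi(F)$ divides $U$. The pieces are classes of
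$\bigcap(\Sigma\cup\{\theta\})$, and so are cells. Finally, $\theta$ contains
$\ker(y|_F)$ for some $y$, and hence is induced by a partition of the codomain
of $y$.
\end{proof}

\section{A polynomial-time isomorphism test}\label{sec:alg}

It costs nothing to allow extra structure. An \emph{$\ell$-marking} of $\B$ is
an arbitrary map from $B^\ell$ to a set of labels. Any finite list of further
relations and operations can be encoded by an $\ell$-marking, where $\ell$
depends only on their arities.

\begin{thm}\label{thm:alg}
Let $\CM$ be a finite set of finite algebras of finite type which generates a
congruence meet-semidistributive variety, and assume that $\CQ=\ISP(\CM)$ is
additive. Fix $\ell\ge1$. Given finite $\ell$-marked algebras $\B$ and $\B'$ in
$\CQ$, one can decide in polynomial time whether there is an isomorphism
$\B\to\B'$ preserving the markings, and if so compute the coset of all such
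isomorphisms.
\end{thm}
\begin{proof}
We may assume that $|B|=|B'|=n\ge2$. Compute the coloured dual spaces and the
cells of both algebras. If there is no colour-preserving bijection
$X(\B)\to X(\B')$, then there is no isomorphism. Otherwise fix one, and use it
to regard all such bijections as colour-preserving permutations of $X(\B)$. By
Proposition~\ref{prop:classes} and Lemma~\ref{lem:coset}, two cosets of these
can be intersected in time
\[
\exp\bigl((\log\log n)^{O(1)}\bigr)\,n^{O(1)}=n^{O(1)}.
\]

A \emph{box} is a product $U=U_1\times\dots\times U_\ell$ of cells. For boxes
$U$ of $\B$ and $U'$ of $\B'$, let $\Tr(U,U')$ be the set of colour-preserving
bijections $\pi$ which take each $U_j$ onto $U'_j$ and for which the induced
bijection $U\to U'$ preserves the markings. This set is closed under
$(\pi_1,\pi_2,\pi_3)\mapsto\pi_1\pi_2^{-1}\pi_3$, so is empty or a coset. For
each pair of boxes we compute a set $\Lambda(U,U')$, empty or a coset, such
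that
\begin{equation}\label{eq:sandwich}
\{\,\pi_f\mid f\colon\B\to\B'\text{ a marked isomorphism},\ f(U)=U'\,\}
\subseteq\Lambda(U,U')\subseteq\Tr(U,U').
\end{equation}
We proceed in order of increasing $|U|$.

\medskip\noindent\textbf{Case 1:} $U=\{(u_1,\dots,u_\ell)\}$.
Put $\Lambda(U,U')=\Tr(U,U')$. This is empty unless $U'$ consists of a single
tuple $(u'_1,\dots,u'_\ell)$ with the same label. It is then the set of
bijections which preserve the colourings refined by
$(x(u_1),\dots,x(u_\ell))$ and by $(x'(u'_1),\dots,x'(u'_\ell))$. So it is
empty or a coset of a product of symmetric groups, and can be written down
directly.

\medskip\noindent\textbf{Case 2:} $|U_j|\ge2$ for some $j$.
Find $y$ and $\psi$ for the cell $U_j$ as in
Proposition~\ref{prop:cells}(iii). For $I\in\psi$, let $U^I$ be obtained from
$U$ by replacing $U_j$ with $U_j\cap y^{-1}(I)$. Let $\psi_0$ be the set of $I$
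with $U^I\ne\emptyset$. For $y'\in X(\B')$ of the same sort as $y$, define
$U'^{\,I}$ from $U'$ and $y'$ in the same way. Call $y'$ \emph{suitable} if
$U'^{\,I}$ is a box for $I\in\psi_0$ and is empty for $I\notin\psi_0$. Let
$\Lambda(U,U')$ be the least coset containing all the sets
\[
\Lambda_{y'}=\bigcap_{I\in\psi_0}\Lambda(U^I,U'^{\,I})
\qquad(y'\text{ suitable}),
\]
or the empty set if their union is empty. Each $U^I$ is smaller than $U$, so
the terms on the right are already known.

A member of $\Lambda_{y'}$ takes each piece of $U$ onto the corresponding piece
of $U'$ and preserves the markings there. So it lies in $\Tr(U,U')$. Since
$\Tr(U,U')$ is empty or a coset, the second inclusion in \eqref{eq:sandwich}
follows. Now let $f$ be a marked isomorphism with $f(U)=U'$, and put
$y'=y\circ f^{-1}$. Then $f(U^I)=U'^{\,I}$ for all $I$. By
Proposition~\ref{prop:cells}(ii) the map $y'$ is suitable, and
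$\pi_f\in\Lambda_{y'}$ by induction. This gives the first inclusion.

\medskip
There are polynomially many pairs of boxes, and each needs polynomially many
operations on cosets. For $U=B^\ell$ and $U'=B'^{\,\ell}$ the outer terms of
\eqref{eq:sandwich} coincide, by Lemma~\ref{lem:dual}. Hence
$\Lambda(B^\ell,B'^{\,\ell})$ describes exactly the marked isomorphisms.
\end{proof}

\section{Encoding graphs by means of a thin pair}\label{sec:hard}

Throughout this section $\CQ$ is a quasivariety of finite type which has a weak
near-unanimity term and contains a finite algebra with a thin pair. We shall
attach an algebra in $\CQ$ to each graph. Thinness will keep the algebra small,
and the weak near-unanimity term will allow us to recover the graph.

A \emph{seed} is a finite $\Salg\in\CQ$ which is generated by a thin pair
$(a,b)$ and has an endomorphism $\rho$ with $\rho(a)=\rho(b)=a$. Then $\rho$ is
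a retraction onto $\Calg=\Sg(a)$, and $b\notin C$. Any thin pair $(c,d)$ in a
finite member of $\CQ$ gives a seed with $\Calg\cong\Sg(c)$: by
Lemma~\ref{lem:thin}(iii) we may take $P(c,d)$, with $\rho(x,y)=(x,x)$.

Fix a seed for which $|C|$ is least and, subject to this, $|S|$ is least. Let
$(a,b)$ be $k$-thin, and let $w$ be a weak near-unanimity term of arity $p>k$.

\begin{lem}\label{lem:seed}
The chosen seed has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $g\colon\Salg\to\Calg$ is a homomorphism with $g(a)\ne g(b)$, then
$g|_C$ is an automorphism of $\Calg$.
\item If $d\in S\setminus C$, then $(a,b)\in\Cg^{\Salg}(\rho(d),d)$.
\item If $d\in S$ and $c=\rho(d)$, then $w(c,\dots,c,d,c,\dots,c)=c$, for every
position of $d$.
\item There is $r\ge2$ such that $\bar b\in S^r$ is not in the subalgebra
generated by the tuples $\chi_I^{a,b}$ with $I\subsetneq\{1,\dots,r\}$.
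\end{enumerate}
\end{lem}
\begin{proof}
(i) The pair $(g(a),g(b))$ is thin and $\Sg(g(a))=g(C)$. So $|g(C)|\ge|C|$, by
minimality.

(ii) Write $d=s(a,b)$. Then $\rho(d)=s(a,a)$, so $(\rho(d),d)$ is $k$-thin by
Lemma~\ref{lem:thin}(ii). With the restriction of $\rho$, this pair generates a
seed, which is all of $\Salg$ by minimality. Modulo $\Cg(\rho(d),d)$, the map
$\rho$ agrees with the identity on these two generators, and hence also on $b$.

(iii) This is clear if $d\in C$. Otherwise $(c,d)$ is $k$-thin, whereas failure
of the equation would make all $p$ places of $w$ sensitive.

(iv) Suppose that there is no such $r$. A term which produces $\bar b$ from the
given tuples has value $a$ at $(a,\dots,a)$, as we see by applying $\rho$. So
in $S^{k+1}$ each $\chi_I^{a,b}$ with $|I|\ge2$ is generated by the tuples
$\chi_J^{a,b}$ with $J\subsetneq I$. By induction, the $(a,b)$-star generates
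$\bar b\in S^{k+1}$. The term which does this again has value $a$ at
$(a,\dots,a)$, so it has $k+1$ sensitive places. This is a contradiction.
\end{proof}

Fix $r$ as in (iv). Graph isomorphism remains GI-complete for non-empty graphs
of minimum degree at least $3$: join every vertex to a new complete graph on
four vertices. For such a graph $G$, define an $r$-uniform hypergraph $H(G)$ as
follows. Its points are the vertices and edges of $G$, together with $r-2$ new
points for each incident vertex--edge pair. Each such pair, with its new
points, forms a hyperedge. The three kinds of point have degree at least $3$,
exactly $2$ and exactly $1$, so $H(G)$ determines $G$. Moreover, the points can
be divided into $r$ \emph{parts}, each meeting every hyperedge once.

An automorphism of $\Calg$ need not extend to $\Salg$, and for this reason we
use twisted copies of the seed. For $\sigma\in\Aut(\Calg)$, let $\iota_\sigma$
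be the permutation of $S$ which is $\sigma$ on $C$ and the identity elsewhere.
Let $\Salg_\sigma$ be the algebra on $S$ for which
$\iota_\sigma\colon\Salg\to\Salg_\sigma$ is an isomorphism. It contains $\Calg$
as a subalgebra, and is a seed with thin pair $(\sigma(a),b)$ and retraction
$\rho_\sigma=\iota_\sigma\rho\,\iota_\sigma^{-1}$. Put
\[
K=kr\,|\Aut(\Calg)|,\qquad N=p^2K^2+2K+|S|^r.
\]
These constants do not depend on $G$.

Let $H^*(G)$ be the disjoint union of $N$ copies of $H(G)$ for each
$\sigma\in\Aut(\Calg)$, and let $V$ be its set of points. The \emph{twist}
$\sigma_v$ of $v\in V$ is the automorphism attached to its copy. Consider the
subalgebra of $\prod_{v\in V}\Salg_{\sigma_v}$ consisting of the tuples $u$ for
which $\rho_{\sigma_v}(u(v))$ does not depend on $v$. We denote this common
value by $\base(u)$, and put
\[
u^\circ=\overline{\base(u)},\qquad
\supp(u)=\{\,v\in V\mid u(v)\ne\base(u)\,\}.
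\]
A \emph{face} is a non-empty subset of a hyperedge. For a face $E$ whose points
have twist $\sigma$, let $e_E$ take the value $b$ on $E$ and $\sigma(a)$
elsewhere. Every singleton is a face, and we write $e_v$ for $e_{\{v\}}$. We
define
\[
\B(G)=\Sg\bigl(\{\,\bar c\mid c\in C\,\}\cup
               \{\,e_E\mid E\text{ a face}\,\}\bigr).
\]
This algebra belongs to $\CQ$, and isomorphic graphs give isomorphic algebras.
For each face $E$, of twist $\sigma$, there is an embedding
$j_E\colon\Salg\to\B(G)$ with $j_E(a)=e_E^\circ$ and $j_E(b)=e_E$. It sends $d$
to the tuple with value $\iota_\sigma(d)$ on $E$ and $\sigma(\rho(d))$
elsewhere.

\begin{lem}\label{lem:small}
Every $u\in B(G)$ has $|\supp(u)|\le K$. Hence $\B(G)$ can be computed from $G$
in polynomial time.
\end{lem}
\begin{proof}
Let $V'$ be the set of points with a given twist $\sigma$ which lie in a given
one of the $r$ parts. A face meets $V'$ at most once. Write $u$ as a term in
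the generators. Replace each generator $e_E$ with $E\cap V'=\{v\}$ by a
variable $x_v$. Every other generator agrees with its base on $V'$. This base
has the form $t(\sigma(a))$ for a unary term $t$, and we replace the generator
by $t(x_0)$. The resulting term has value $\base(u)$ when all its variables
equal $\sigma(a)$, and value $u(v)$ when just $x_v$ is changed to $b$. Since
$(\sigma(a),b)$ is $k$-thin in $\Salg_\sigma$, we get
$|\supp(u)\cap V'|\le k$. This proves the bound. Therefore
$|B(G)|\le|C|(|V||S|+1)^K$, and the algebra can be found by closing the
generators under the operations.
\end{proof}

\begin{thm}\label{thm:hard}
Let $\CQ$ be a quasivariety of finite type with a weak near-unanimity term. If
some finite member of $\CQ$ has a thin pair, then $\Iso(\CQ)$ is GI-complete.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:small} and \cite{Mil}, it remains to show that $G\cong G'$
whenever there is an isomorphism $f\colon\B(G)\to\B(G')$. Let $\eta$ and
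$\eta'$ be the kernels of the two base maps.

\claim{1} $f$ maps $\eta$ onto $\eta'$.

Modulo the congruence generated by the pairs $(e_E^\circ,e_E)$, the
endomorphism $u\mapsto u^\circ$ agrees with the identity on the generators, and
so everywhere. Hence these pairs generate $\eta$. By symmetry it suffices to
show that $z=f(e_E^\circ)$ and $z'=f(e_E)$ have the same base.

Suppose that their bases are $c\ne c'$. The homomorphism
$g={\base}\circ f\circ j_E$ sends $a$ to $c$ and $b$ to $c'$. By
Lemma~\ref{lem:seed}(i), $\tau=g|_C$ is an automorphism of $\Calg$. Hence
$g_\tau=g\circ\iota_\tau^{-1}\colon\Salg_\tau\to\Calg$ fixes $C$ pointwise and
sends $b$ to $c'$. Since $w$ is idempotent, there is $i$ such that
\begin{equation}\label{eq:step}
w(\underbrace{c',\dots,c'}_{i-1},c,c,\dots,c)\ne
w(\underbrace{c',\dots,c'}_{i-1},c',c,\dots,c).
\end{equation}
Define $\varphi(x)=w(z',\dots,z',x,z,\dots,z)$ on $\B(G')$, with $x$ in place
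$i$.

Let $v$ be a point of $H^*(G')$ which has twist $\tau$ and lies outside
$\supp(z)\cup\supp(z')$. There are at least $N-2K$ such points. The tuple $e_v$
has base $\tau(a)=c$, so agrees with $\bar c$ away from $v$. Applying
Lemma~\ref{lem:seed}(iii) at $v$, we get
\[
w(z,\dots,z,e_v,z,\dots,z)=w(z,\dots,z,\bar c,z,\dots,z).
\]
Hence $(\varphi(e_v),\varphi(\bar c))\in\Cg(z,z')$. The tuples $\varphi(e_v)$
and $\varphi(\bar c)$ agree away from $v$. They differ at $v$, because $g_\tau$
maps their entries there to the two sides of \eqref{eq:step}. So the
$\Cg(z,z')$-class of $\varphi(\bar c)$ has at least $N-2K>|S|^r$ elements. But
tuples related by $\Cg(e_E^\circ,e_E)$ agree outside $E$, so each class of this
congruence has at most $|S|^r$ elements. As $f$ maps one congruence onto the
other, we have a contradiction.

\claim{2} $f(u^\circ)=f(u)^\circ$ for all $u$.

Let $\Omega$ be the $\eta$-class with base $c$, and choose $u\in\Omega$
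uniformly at random. Permuting the $N$ copies of $H(G)$ with a given twist
induces automorphisms of $\B(G)$ which preserve $\Omega$. So, by
Lemma~\ref{lem:small}, each point lies in $\supp(u)$ with probability at most
$K/N$. The supports of two independent random elements therefore meet with
probability at most $K^2/N$. Since $N\ge p^2K^2$, more than half of the tuples
$(u_1,\dots,u_p)\in\Omega^p$ have pairwise disjoint supports. For these,
$w(u_1,\dots,u_p)=\bar c$ by Lemma~\ref{lem:seed}(iii). Thus $\bar c$ is the
value taken by $w$ on more than half of $\Omega^p$. The same description
applies in $\B(G')$, so the claim follows from Claim~1.

\claim{3} There is a bijection between the points of $H^*(G)$ and those of
$H^*(G')$ which maps $\supp(u)$ onto $\supp(f(u))$ for every $u$.

Put $\gamma_v=\Cg(e_v^\circ,e_v)$. We first show that
\begin{equation}\label{eq:supp}
v\in\supp(u)\iff\gamma_v\subseteq\Cg(u^\circ,u).
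\end{equation}
If $v\notin\supp(u)$, then the kernel of the projection to $v$ contains
$\Cg(u^\circ,u)$ but not $\gamma_v$. Now let $v\in\supp(u)$, and put
$c=\base(u)$ and $d=u(v)$. The tuple $u'$ with value $d$ at $v$ and $c$
elsewhere lies in the image of $j_{\{v\}}$. Choose the least $i$ for which
$w(d,\dots,d,c,\dots,c)\ne c$, where $d$ occurs $i$ times. Let
$\varphi(x)=w(u',\dots,u',x,\bar c,\dots,\bar c)$, with $x$ in place $i$. Then
$\varphi(u^\circ)=\bar c$. By Lemma~\ref{lem:seed}(iii), $\varphi(u)$ has base
$c$ and support $\{v\}$. So $(\varphi(u^\circ),\varphi(u))$ is the image under
$j_{\{v\}}$ of a pair $(\rho(d_1),d_1)$ with $d_1\notin C$. By
Lemma~\ref{lem:seed}(ii), $\Cg(u^\circ,u)$ contains $(e_v^\circ,e_v)$. This
proves \eqref{eq:supp}.

It follows that the congruences $\gamma_v$ are pairwise incomparable, and are
exactly the minimal members of $\{\,\Cg(u^\circ,u)\mid u\ne u^\circ\,\}$. By
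Claim~2, $f$ matches them with their counterparts in $\B(G')$. By
\eqref{eq:supp}, the resulting bijection has the required property.

\claim{4} This bijection is an isomorphism from $H^*(G)$ to $H^*(G')$.

For $W\subseteq V$, let $B_W=\{\,u\in B(G)\mid\supp(u)\subseteq W\,\}$.
Replacing the entries of $u$ outside $W$ by $\base(u)$ is a homomorphism which
sends generators to generators. So it retracts $\B(G)$ onto $B_W$, and $B_W$ is
generated by the constant tuples and the $e_E$ with $E\subseteq W$.

Let $|W|=r$. If $W$ is not a hyperedge, it follows that $B_W$ is generated by
the sets $B_{W'}$ with $W'\subsetneq W$. If $W$ is a hyperedge, with twist
$\sigma$, then these sets do not generate $e_W$. To see this, project to $W$,
apply $\iota_\sigma^{-1}$ and use Lemma~\ref{lem:seed}(iv), noting that
$\chi^{a,b}_\emptyset$ generates all the constant tuples over $C$. So the
hyperedges are determined by the algebra and its supports, and Claim~4 follows
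from Claim~3.

\medskip
The hypergraphs $H^*(G)$ and $H^*(G')$ consist of equally many copies of $H(G)$
and of $H(G')$. Counting connected components of each isomorphism type gives
$H(G)\cong H(G')$, and hence $G\cong G'$.
\end{proof}

\section{The Dichotomy Theorem}\label{sec:main}

Proposition~\ref{prop:crit} and Theorems~\ref{thm:alg} and~\ref{thm:hard}
combine to give our main result. The weak near-unanimity term needed in the
second part is provided by Theorem~\ref{thm:known}.

\begin{thm}[Dichotomy Theorem]\label{thm:main}
Let $\CM$ be a finite set of finite algebras of finite type which generates a
congruence meet-semidistributive variety, and let $\CQ=\ISP(\CM)$.
\begin{enumerate}[\upshape(i)]
\item If $P(a,b)$ contains an additive pair for all $a\ne b$ in each member of
$\CM$, then $\Iso(\CQ)$ is solvable in polynomial time. So is the isomorphism
problem for the finite structures, of any fixed finite type, which have a
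reduct in $\CQ$.
\item Otherwise $\Iso(\CQ)$ is GI-complete.
\end{enumerate}
Which case applies can be decided from $\CM$ in polynomial time.
\end{thm}

By J\'onsson's Lemma \cite[Section~IV.6]{BS}, a finitely generated congruence
distributive variety equals $\ISP(\CM)$, where $\CM$ is a finite set of finite
algebras representing its subdirectly irreducible members. So the theorem
classifies all such varieties of finite type. Part (ii) of the next corollary
removes the restriction on congruence lattices in Gorazd's theorem \cite{Go03}.

\begin{coro}\label{cor:easy}
Let $\CV$ be a finitely generated variety of finite type. The conclusions of
Theorem~{\upshape\ref{thm:main}(i)} hold for $\CV$ if either
\begin{enumerate}[\upshape(i)]
\item $\CV$ is a variety of lattices, possibly with further operations, or
\item $\CV$ is arithmetical.
\end{enumerate}
\end{coro}
\begin{proof}
In both cases $\CV$ is congruence distributive. Let $a\ne b$. In case (i), one
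of $a\vee b$ and $a\wedge b$ differs from $a$; by symmetry assume it is the
first. Then $(a,a\vee b)\in P(a,b)$ is additive, with $q(x,y,z)=y\vee z$. In
case (ii) there is a Mal'cev term $t$, and $(a,b)$ is itself additive, with
$q(x,y,z)=t(y,x,z)$.
\end{proof}

Thus each finitely generated variety of orthomodular lattices has a
polynomial-time test, in contrast with the variety of all of them \cite{GI05}.
Case (ii) of the theorem recovers the GI-completeness of semilattices and of
median algebras: in each of the two-element generators the pair $(0,1)$ is the
only candidate in $P(0,1)$, and it is not additive. The next example shows that
a quasivariety and the variety it generates can fall on different sides.

\begin{ex}
Let $\M=(\{0,1,2\};\sqcap,\sqcup)$, where both operations are idempotent and,
for $x\ne y$, we have $x\sqcap y=0$ and $x\sqcup y=1$. Each is a semilattice
operation. For $a\ne b$, the set $P(a,b)$ contains $(a,0)$ and $(a,1)$. If
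$a\ne0$ the first of these is additive, with $q=y\sqcap z$, and if $a=0$ the
second is additive, with $q=y\sqcup z$. So $\Iso(\ISP(\M))$ is solvable in
polynomial time. Identifying $0$ and $1$ gives a two-element semilattice, in
which the two operations coincide. So $\Iso(\HSP(\M))$ is GI-complete, by
Theorem~\ref{thm:hard}.
\end{ex}

The last step is an instance of a general fact, for which
meet-semidistributivity is not needed.

\begin{coro}
Let $\CV$ be a locally finite variety of finite type which omits type
$\mathbf 1$ and admits type $\mathbf 5$. Then $\Iso(\CV)$ is GI-complete.
\end{coro}
\begin{proof}
Some finite $\A\in\CV$ has a minimal congruence $\alpha$ of type $\mathbf 5$.
We use \cite[Theorem~2.8 and Chapter~4]{HM}. A $(0,\alpha)$-minimal set $U$ has
a single trace $\{0,1\}$, on which the induced algebra is polynomially
equivalent to a meet semilattice with least element $0$. Also, any two distinct
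$\alpha$-related elements are separated by a unary polynomial with image $U$.

Let $t$ be a term, let $c=t(0,\dots,0)$, and let $d$ be the value obtained at
some place which is sensitive at $(0,1)$. Choose such a polynomial $g$
separating $c$ and $d$. Then $g\circ t$ restricts to an operation on the trace.
This operation is a semilattice polynomial, so has at most one sensitive place
at $(0,1)$. Hence $d$ is obtained at only one place of $t$. Therefore $(0,1)$
is $|A|$-thin, and Theorems~\ref{thm:known}(ii) and~\ref{thm:hard} apply.
\end{proof}

We close by noting the limits of these results. The degree of the polynomial in
Theorem~\ref{thm:alg} depends on $\CM$. We have not classified the finitely
generated meet-semidistributive varieties which are not finitely generated as
quasivarieties. Nor does our algorithm extend to all additive quasivarieties
with a Taylor term. For example, elementary abelian $2$-groups form an additive
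variety, but the $n-1$ non-zero homomorphisms from such a group of order $n$
onto $\mathbb Z_2$ all have the same colour.

\begin{thebibliography}{99}

\bibitem{ADKT} V. Arvind, B. Das, J. K\"obler, S. Toda, Colored hypergraph
isomorphism is fixed parameter tractable, Algorithmica 71 (2015) 120--138.

\bibitem{Bab} L. Babai, Graph isomorphism in quasipolynomial time, In:
Proceedings of the 48th ACM Symposium on Theory of Computing, 684--697, 2016.

\bibitem{BBBKZ} L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk, Unifying the
three algebraic approaches to the CSP via minimal Taylor algebras, TheoretiCS 3
(2024), Article 14 (arXiv:2104.11808).

\bibitem{BK12} L. Barto, M. Kozik, Absorbing subalgebras, cyclic terms, and the
constraint satisfaction problem, Log. Methods Comput. Sci. 8 (2012), no.~1.

\bibitem{BK14} L. Barto, M. Kozik, Constraint satisfaction problems solvable by
local consistency methods, J. ACM 61 (2014), Article 3.

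\bibitem{BM} L. Barto, A. Mottet, Finite algebras with hom-sets of polynomial
size, arXiv:2307.06740.

\bibitem{BS} S. Burris, H.P. Sankappanavar, A Course in Universal Algebra,
Springer, 1981.

\bibitem{CD} D.M. Clark, B.A. Davey, Natural Dualities for the Working
Algebraist, Cambridge University Press, 1998.

\bibitem{ER} P. Erd\H os, R. Rado, Intersection theorems for systems of sets,
J. London Math. Soc. 35 (1960) 85--90.

\bibitem{GGK} P. Goral\v c\'\i k, A. Goral\v c\'\i kov\'a, V. Koubek, How much
semigroup structure is needed to encode graphs?, RAIRO Inform. Th\'eor. Appl.
20 (1986) 191--206.

\bibitem{Go97} T.A. Gorazd, The isomorphism testing for directly representable
varieties, Rep. Math. Logic 31 (1997).

\bibitem{Go03} T.A. Gorazd, Fast isomorphism testing in arithmetical varieties,
Internat. J. Algebra Comput. 13 (2003).

\bibitem{GI95} T.A. Gorazd, P.M. Idziak, The isomorphism problem for varieties
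generated by a two-element algebra, Algebra Universalis 34 (1995).

\bibitem{GI05} T.A. Gorazd, P.M. Idziak, Isomorphism testing for orthomodular
lattices, Nowy Sacz Academic Review 2 (2005).

\bibitem{Hel} H.A. Helfgott, Isomorphismes de graphes en temps
quasi-polynomial, S\'eminaire Bourbaki, Expos\'e 1125, Ast\'erisque 407 (2019).

\bibitem{HM} D. Hobby, R. McKenzie, The Structure of Finite Algebras,
Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{Koz} M. Kozik, Solving CSPs using weak local consistency, SIAM J.
Comput. 50 (2021) 1263--1286.

\bibitem{KT} L. Ku\v cera, V. Trnkov\'a, Isomorphism testing of unary algebras,
SIAM J. Comput. 17 (1988) 673--686.

\bibitem{Lu82} E.M. Luks, Isomorphism of graphs of bounded valence can be
tested in polynomial time, J. Comput. System Sci. 25 (1982) 42--65.

\bibitem{Lu99} E.M. Luks, Hypergraph isomorphism and structural equivalence of
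Boolean functions, In: Proceedings of the 31st ACM Symposium on Theory of
Computing, 652--658, 1999.

\bibitem{MM} M. Mar\'oti, R. McKenzie, Existence theorems for weakly symmetric
operations, Algebra Universalis 59 (2008) 463--489.

\bibitem{Mil} G.L. Miller, Graph isomorphism, general remarks, J. Comput.
System Sci. 18 (1979) 128--142.

\bibitem{QZ} Y. Qiao, C. Zhang, Testing isomorphism of finite groups in time
polynomial in the group order, Preprint, 2026 (arXiv:2612.33273).

\bibitem{Ser} \'A. Seress, Permutation Group Algorithms, Cambridge University
Press, 2003.

\end{thebibliography}
\end{document}
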